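\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I_d}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mh}{\mathcal H}
\newcommand{\mk}{\mathcal K}
\newcommand{\mf}{\mathcal F}
\newcommand{\md}{\mathcal D}
\newcommand{\ml}{\mathcal L}
\newcommand{\mr}{\mathcal R}

\title[A short proof of the limit from VPNS to EPNS]{Charged particles in an incompressible flow: a short proof of the kinetic-fluid to fluid-fluid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
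\keywords{Hydrodynamic limit, kinetic-fluid models, Euler--Poisson system, Navier--Stokes system, modulated energy.}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We revisit the theorem of Choi and Jung on the strong local alignment limit from the Vlasov--Poisson(--Fokker--Planck)--Navier--Stokes system to the isothermal or pressureless Euler--Poisson--Navier--Stokes system. We prove it with one modulated energy and one application of Gr\"onwall's lemma, for both pressure laws at once. No preliminary uniform estimate is needed, and all the convergences are read off from the same functional. They hold uniformly in time, and the convergence towards the local Maxwellian requires no extra preparation of the data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This note concerns a cloud of charged particles carried by a viscous incompressible fluid on the torus $\T^d$ of unit volume. The particle distribution $f^\e(x,\xi,t)$ and the fluid velocity $v^\e(x,t)$ solve the Vlasov--Poisson--Navier--Stokes (VPNS) system
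\begin{equation}\label{VPNS}
\begin{aligned}
&\pa_t f^\e+\xi\cdot\nabla f^\e+\nabla_\xi\cdot\big((v^\e-\xi-\nabla U^\e)f^\e\big)=\frac1\e\nabla_\xi\cdot J^\e,\qquad J^\e:=\sigma\nabla_\xi f^\e+(\xi-u^\e)f^\e,\\
&-\Delta U^\e=\rho^\e-1,\\
&\pa_t v^\e+(v^\e\cdot\nabla)v^\e+\nabla p^\e-\Delta v^\e=\rho^\e(u^\e-v^\e),\qquad \nabla\cdot v^\e=0,
\end{aligned}
\end{equation}
where $\sigma\ge0$, $0<\e\le1$, $\rho^\e=\int_{\R^d}f^\e\,d\xi$, and $\rho^\e u^\e=\int_{\R^d}\xi f^\e\,d\xi$. As $\e\to0$, the right-hand side of the kinetic equation drives $f^\e$ to
\[
M_{\rho,u}:=\frac{\rho}{(2\pi\sigma)^{d/2}}e^{-\frac{|\xi-u|^2}{2\sigma}}\quad\mbox{if }\sigma>0,\qquad \rho\otimes\delta_u\quad\mbox{if }\sigma=0.
\]
The expected limit is therefore the Euler--Poisson--Navier--Stokes (EPNS) system
\begin{equation}\label{EPNS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad -\Delta U=\rho-1,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\sigma\nabla\rho=-\rho(u-v)-\rho\nabla U,\\
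&\pa_t v+(v\cdot\nabla)v+\nabla p-\Delta v=\rho(u-v),\qquad\nabla\cdot v=0.
\end{aligned}
\end{equation}

Choi and Jung justified this limit in \cite[Theorem 1.1]{CJ}, building on \cite{CCJ,CCK,KMT}. Their proof begins with a uniform moment bound and a modified entropy inequality, obtained by doubling the variables. It then compares the moments of $f^\e$ with $(\rho,\rho u)$ through a macroscopic relative entropy. A second relative entropy computation recovers $f^\e$ itself when $\sigma>0$, while a bounded Lipschitz estimate and further results from \cite{CCJ} treat $\sigma=0$. We replace these steps by one estimate for
\begin{equation}\label{H}
\mh^\e:=\mk^\e+\frac12\|\nabla(U^\e-U)\|_{L^2}^2+\frac12\|v^\e-v\|_{L^2}^2,\qquad
\mk^\e:=\iint\Big(\frac{|\xi-u|^2}{2}+\sigma\log\frac{f^\e}{\rho}\Big)f^\e+c_\sigma.
\end{equation}
Here $c_\sigma:=\frac{\sigma d}{2}\log(2\pi\sigma)$, and all terms containing $\sigma$ are dropped when $\sigma=0$. Three observations make the proof short. First, $\mh^\e$ is the free energy plus an affine function of $(\rho^\e,\rho^\e u^\e,v^\e)$, so only the limiting solution is ever differentiated. Second, the same stress defect appears in the momentum flux and in the drag dissipation, and it is bounded by $\mh^\e+\sigma$ and the relaxation dissipation. This removes both preliminary estimates. Third, $\mh^\e$ controls $f^\e$ together with its second moments, so no further evolution estimate is required.

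The ingredients have a history. Measuring entropy relative to a local equilibrium goes back to Yau \cite{Yau}, and the modulated kinetic and electric energy to Brenier \cite{Bre}. For kinetic-fluid models see \cite{GJV} and, in a different scaling, \cite{CJ26}. The closest arguments are those of Shvydkoy \cite{Shv} and Shvydkoy--Tan \cite{ST} for alignment models with $\sigma>0$, without field or fluid. They split the kinetic relative entropy in the same way, and \cite{ST} obtains the rate $\mathcal O(\e)$ after first proving uniform moment bounds. Estimating the stress by the dissipation is taken from \cite{KMT}, and the weighted Pinsker inequality in Lemma \ref{L:coer} is of the type found by Bolley and Villani \cite{BV}. From \cite{CJ} we keep the key idea of controlling the drag coupling by the Coulomb energy and the viscosity, and the use of the $H^{-1}$ norm for weak convergence. Our contribution is to combine these into a single closed estimate for \eqref{VPNS}. The proof uses no lemma from these papers.

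We recall the notions of solution from \cite{CJ}, keeping only the properties that we need. Set
\[
\mf^\e:=\iint\Big(\frac{|\xi|^2}{2}+\sigma\log f^\e\Big)f^\e+\frac12\|\nabla U^\e\|_{L^2}^2+\frac12\|v^\e\|_{L^2}^2,\qquad \md^\e:=\iint\frac{|J^\e|^2}{f^\e}.
\]

\begin{definition}\label{D:weak}
A pair $(f^\e,v^\e)$, with data $(f_0^\e,v_0^\e)$ of unit mass and finite free energy, is a weak entropy solution on $[0,T]$ if:
\begin{itemize}
\item[(i)] $0\le f^\e\in L^\infty(0,T;L^1\cap L^\infty)$, $|\xi|^2f^\e\in L^\infty(0,T;L^1)$, and $v^\e\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ is divergence free;
\item[(ii)] the kinetic and fluid equations in \eqref{VPNS} hold weakly with these data, for smooth compactly supported test functions (divergence free for the fluid);
\item[(iii)] for a.e.\ $t$, $\int\nabla U^\e\cdot\nabla\phi=\int(\rho^\e-1)\phi$ for all $\phi\in H^1(\T^d)$; in particular $\int\rho^\e=1$;
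\item[(iv)] for a.e.\ $t$,
\begin{equation}\label{ent}
\mf^\e(t)+\int_0^t\Big(\frac1\e\md^\e+\iint|\xi-v^\e|^2f^\e+\|\nabla v^\e\|_{L^2}^2\Big)\le\mf^\e(0)+\sigma dt.
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}\label{D:strong}
A strong solution of \eqref{EPNS} on $[0,T]$ is a distributional solution $(\rho,u,v)\in\mathcal C([0,T];H^s(\T^d))$, $s>d/2+1$, with $\rho>0$.
\end{definition}

The data are well prepared if
\begin{itemize}
\item[{\bf(H1)}] $\displaystyle \mathcal A^\e:=\iint\Big(\frac{|\xi|^2}{2}+\sigma\log f_0^\e\Big)f_0^\e+c_\sigma+\frac12\|v_0^\e\|_{L^2}^2-\int\Big(\frac{|u_0|^2}{2}+\sigma\log\rho_0\Big)\rho_0-\frac12\|v_0\|_{L^2}^2=\mathcal O(\sqrt\e)$,
\item[{\bf(H2)}] $\displaystyle \int\rho_0^\e|u_0^\e-u_0|^2+\|v_0^\e-v_0\|_{L^2}^2+\|\nabla(U_0^\e-U_0)\|_{L^2}^2=\mathcal O(\sqrt\e)$.
\end{itemize}

\begin{theorem}\label{T:main}
Let $T>0$, $d\ge2$ and $\sigma\ge0$. Let $(f^\e,v^\e)$ be weak entropy solutions of \eqref{VPNS}, understood for $d\ge4$ to obey the local balance laws \eqref{B1}--\eqref{B2}, and let $(\rho,u,v)$ be a strong solution of \eqref{EPNS} on $[0,T]$. Put $\eta_\e:=\mh^\e(0)+\sigma\e$. Then {\bf(H1)}--{\bf(H2)} imply $\eta_\e=\mathcal O(\e^{1/4})$. Whenever $\eta_\e\to0$, we have
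\[
v^\e\to v,\quad\nabla U^\e\to\nabla U\quad\mbox{in }L^\infty(0,T;L^2(\T^d)),
\]
and
\begin{equation}\label{mom}
\Big(\rho^\e,\ \rho^\e u^\e,\ \rho^\e u^\e\otimes u^\e,\ \int_{\R^d}\xi\otimes\xi f^\e\,d\xi\Big)\to\big(\rho,\ \rho u,\ \rho u\otimes u,\ \rho u\otimes u+\sigma\rho\I\big)
\end{equation}
in the following senses.
\begin{itemize}
\item[(i)] (Isothermal case) If $\sigma>0$, then \eqref{mom} holds in $L^\infty(0,T;L^1(\T^d))$, and $f^\e\to M_{\rho,u}$ in $L^\infty(0,T;L^1(\T^d\times\R^d))$.
\item[(ii)] (Pressureless case) If $\sigma=0$, then \eqref{mom} and $f^\e\to\rho\otimes\delta_u$ hold in the bounded Lipschitz distance, essentially uniformly in $t$. In particular they hold weakly in $L^p(0,T;\mathcal M)$ for $1\le p\le\infty$.
\end{itemize}
In these norms and distances all the errors are $\mathcal O(\sqrt{\eta_\e})$. The strong convergences also hold a.e.\ along every sequence $\e_n\to0$ with $\sum_n\sqrt{\eta_{\e_n}}<\infty$, hence along a subsequence of any sequence $\e_n\to0$.
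\end{theorem}

\begin{remark}
Theorem \ref{T:main} contains \cite[Theorem 1.1]{CJ} once two misprints there are corrected. The limiting pressure is $\sigma\rho\I$, not $\rho\I$. The constant $c_\sigma$ is missing from (H1) in \cite{CJ}. Without it the exact datum $(M_{\rho_0,u_0},v_0)$ is not admissible unless $c_\sigma=0$, and the theorem is false, as Appendix \ref{app} shows. We do not need the relative entropy of the densities that appears in (H2) of \cite{CJ}, nor the additional hypothesis made there for $f^\e\to M_{\rho,u}$. The second moments converge in $L^\infty$ in time, instead of $L^p$ with $p\le2$.
\end{remark}

\begin{remark}
We have made explicit three conventions that are tacit in \cite{CJ}.
\begin{itemize}
\item[(a)] The limiting density is positive. The proof in \cite{CJ} divides by $\rho$, and the strong solutions constructed there have no vacuum.
\item[(b)] Convergence a.e.\ is deduced from norm convergence, so it is meant along subsequences.
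\item[(c)] The identities \eqref{B1}--\eqref{B2} are used without derivation, in every dimension, in the proof of \cite[Proposition 2.1]{CJ}. We derive them for $d=2,3$, the dimensions in which \cite{CJ} constructs weak entropy solutions. For $d\ge4$ the natural bounds do not even show that the force $\rho^\e\nabla U^\e$ is integrable. There we do not derive the identities from Definition \ref{D:weak} alone but, like \cite{CJ}, take them as part of the notion of solution.
\end{itemize}
The existence theorems of \cite{CJ} are separate results and are not reproved here.
\end{remark}

Throughout, $\int$ and $\iint$ denote integration over $\T^d$ and $\T^d\times\R^d$, and $\nabla=\nabla_x$. Potentials have mean zero, $u^\e=0$ where $\rho^\e=0$, and $C$ is independent of $\e$. We write $\mathcal M$ for the finite Radon measures, and weak convergence in $L^p(0,T;\mathcal M)$ is tested against $L^{p'}(0,T;\mathcal C_0)$. The bounded Lipschitz distance between two measures is the supremum of the difference of their integrals over all $\varphi$ with $\|\varphi\|_{L^\infty}\le1$ and $\mathrm{Lip}(\varphi)\le1$.

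Section \ref{sec:2} contains the whole proof: two elementary lemmas, the estimate of $\mh^\e$, and the passage to the limit. Appendix \ref{app} only explains why (H1) needs $c_\sigma$.

\section{Hydrodynamic limit: from one modulated energy to all convergences}\label{sec:2}

We abbreviate
\[
a:=u^\e-u,\qquad b:=v^\e-v,\qquad E:=\nabla(U^\e-U),\qquad r^\e:=u^\e-v^\e,\qquad r:=u-v,
\]
and introduce the stress defect and the Maxwell stress
\[
\Pi:=\int_{\R^d}(\xi-u^\e)\otimes(\xi-u^\e)f^\e\,d\xi-\sigma\rho^\e\I,\qquad S:=E\otimes E-\frac12|E|^2\I.
\]
The Poisson equations give
\begin{equation}\label{P}
\int(\rho^\e-\rho)\phi=\int E\cdot\nabla\phi\qquad\mbox{for all }\phi\in H^1(\T^d).
\end{equation}
By Sobolev embedding and \eqref{EPNS}, the functions $\rho$, $u$, $U$ and $g:=\sigma\log\rho$ are $\mathcal C^1$ in $(x,t)$, and $v\in\mathcal C([0,T];\mathcal C^1)\cap\mathcal C^1([0,T];L^2)$. With $D_t:=\pa_t+u\cdot\nabla$ we have
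\begin{equation}\label{Dt}
D_tg=-\sigma\nabla\cdot u,\qquad D_tu=-\nabla g-r-\nabla U.
\end{equation}

For fixed $\e$, the dissipation terms in \eqref{ent} are finite. By the Cauchy--Schwarz inequality, $|\xi-v^\e|f^\e$ and $(1+|\xi|)J^\e$ belong to $L^2(0,T;L^1)$. We may thus integrate by parts in $\xi$ to get
\begin{equation}\label{J}
\int_{\R^d}J^\e\,d\xi=0,\qquad\int_{\R^d}J^\e\otimes(\xi-u)\,d\xi=\Pi.
\end{equation}
Below, an identity $\frac{d}{dt}X=Y$ means that $Y\in L^1(0,T)$ and $X(t)=X(0)+\int_0^tY$ for a.e.\ $t$, where $X(0)$ is computed from the initial data.

\begin{lemma}[Local balance laws]\label{L:bal}
Let $d=2,3$, or more generally let $\rho^\e\in L^2(0,T;L^q)$ with $q=\frac{2d}{d+1}$. Then $\rho^\e\nabla U^\e$ is integrable, and for $\Phi=\alpha(x,t)+\beta(x,t)\cdot\xi$ with $\alpha,\beta\in\mathcal C^1$,
\begin{align}
\frac{d}{dt}\iint f^\e\Phi&=\iint f^\e(\pa_t+\xi\cdot\nabla)\Phi-\int\rho^\e(r^\e+\nabla U^\e)\cdot\beta,\label{B1}\\
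\int(\rho^\e-\rho)E\cdot\beta&=\int S:\nabla\beta.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Optimizing $\rho^\e\le CR^d\|f^\e\|_{L^\infty}+R^{-2}\int_{\R^d}|\xi|^2f^\e\,d\xi$ in $R$ shows that $\rho^\e\in L^\infty(0,T;L^{(d+2)/d})$, and $(d+2)/d\ge q$ when $d\le3$. By elliptic regularity and Sobolev embedding, $\nabla(-\Delta)^{-1}$ is bounded from the mean-zero functions in $L^q$ to $W^{1,q}\subset L^{q'}\subset L^2$. Hence $\rho^\e\nabla U^\e$ is integrable.

Test the kinetic equation with $\Phi\chi(\xi/R)$, where $\chi$ is a smooth cut-off equal to $1$ near the origin; mollification allows $\mathcal C^1$ coefficients. The $\xi$-gradient of this function is bounded uniformly in $R\ge1$ and tends to $\beta$. Dominated convergence and \eqref{J} give \eqref{B1}. If $h:=\rho^\e-\rho$ is smooth, then \eqref{B2} follows from $\nabla\cdot S=(\nabla\cdot E)E=-hE$. Both sides of \eqref{B2} are continuous in $h\in L^q$, so it holds in general.
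\end{proof}

The next lemma involves no dynamics.

\begin{lemma}[Coercivity]\label{L:coer}
With $C$ depending only on $d$,
\begin{equation}\label{C1}
\int\rho^\e|a|^2\le2\mk^\e,\qquad\iint|\xi-u|^2f^\e\le C(\mk^\e+\sigma),
\end{equation}
and, if $\sigma>0$,
\begin{equation}\label{C2}
\iint\big(\sigma+|\xi-u|^2\big)|f^\e-M_{\rho,u}|\le C\big(\mk^\e+\sqrt{\sigma\mk^\e}\big).
\end{equation}
\end{lemma}

\begin{proof}
The difference $\mk^\e-\frac12\int\rho^\e|a|^2$ equals $\frac12\iint|\xi-u^\e|^2f^\e$ if $\sigma=0$, and $\sigma\iint f^\e\log(f^\e/M_{\rho,u^\e})$ if $\sigma>0$. The latter is nonnegative by Jensen's inequality, because both densities have mass one. This proves the first bound in \eqref{C1}. The second is trivial for $\sigma=0$ and follows from \eqref{C2} for $\sigma>0$.

To prove \eqref{C2}, write $M=M_{\rho,u}$ and $W=1+|\xi-u|^2/(4\sigma)$, so that $\mk^\e=\sigma\iint f^\e\log(f^\e/M)$ and $\iint Me^W=2^{d/2}e$. In Young's inequality
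\[
y(z-1)\le(z\log z-z+1)+(e^y-1-y),\qquad z\ge0,\ y\in\R,
\]
take $z=f^\e/M$ and $y=\lambda W\operatorname{sgn}(z-1)$ with $0<\lambda\le1$. The last bracket is at most $\lambda^2e^W$. Multiplying by $\sigma M/\lambda$ and integrating, we find
\[
\sigma\iint W|f^\e-M|\le\frac{\mk^\e}{\lambda}+2^{d/2}e\,\sigma\lambda.
\]
Now let $\lambda\to\min\{1,\sqrt{\mk^\e/\sigma}\}$.
\end{proof}

\subsection{The modulated energy estimate}

\begin{proposition}\label{P:main}
In the setting of Theorem \ref{T:main}, for a.e.\ $t\in[0,T]$,
\[
\mh^\e(t)+\int_0^t\Big(\frac{1}{2\e}\md^\e+\frac12\|\nabla b\|_{L^2}^2+\int\rho^\e|r^\e-r|^2\Big)\le C\big(\mh^\e(0)+\sigma\e\big),
\]
where $C$ depends only on $d$, $T$ and $\|(u,v)\|_{L^\infty(0,T;W^{1,\infty})}$.
\end{proposition}

\begin{proof}
Expanding the squares in \eqref{H} gives $\mh^\e=\mf^\e+c_\sigma+\ml_1+\ml_2+\ml_3$, where $\Phi:=\frac12|u|^2-\xi\cdot u-g$ and
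\[
\ml_1:=\iint f^\e\Phi,\qquad\ml_2:=\frac12\|\nabla U\|_{L^2}^2-\int(\rho^\e-1)U,\qquad\ml_3:=\frac12\|v\|_{L^2}^2-\int v^\e\cdot v.
\]

\noindent$\diamond$ (Derivative of $\ml_1$): Put $w:=\xi-u$. Then $\Phi=\frac12|w|^2-\frac12|\xi|^2-g$ and $\pa_t+\xi\cdot\nabla=D_t+w\cdot\nabla$, so \eqref{Dt} yields
\[
(\pa_t+\xi\cdot\nabla)\Phi=-w\cdot\big(D_tu+(w\cdot\nabla)u\big)-D_tg-w\cdot\nabla g=w\cdot(r+\nabla U)-(w\otimes w-\sigma\I):\nabla u.
\]
Since $\int_{\R^d}(w\otimes w-\sigma\I)f^\e\,d\xi=\rho^\e a\otimes a+\Pi$, we obtain from \eqref{B1}
\[
\frac{d}{dt}\ml_1=\int\Big[-(\rho^\e a\otimes a+\Pi):\nabla u+\rho^\e a\cdot(r+\nabla U)+\rho^\e u\cdot(r^\e+\nabla U^\e)\Big].
\]

\noindent$\diamond$ (Derivative of $\ml_2$): We use \eqref{B1} with the test function $U$, then \eqref{P} and $\Delta\pa_tU=\nabla\cdot(\rho u)$:
\[
\frac{d}{dt}\ml_2=\int\Big[(\rho-\rho^\e)\pa_tU-\rho^\e u^\e\cdot\nabla U\Big]=\int\Big[-\rho u\cdot E-\rho^\e u^\e\cdot\nabla U\Big].
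\]

\noindent$\diamond$ (Derivative of $\ml_3$): Test the equation for $v^\e$ with $v$, which is admissible after mollification, and the equation for $v$ with $b$. This gives
\begin{align*}
\frac{d}{dt}\ml_3&=\int\Big[b\cdot(v\cdot\nabla)v+\nabla b:\nabla v-\rho r\cdot b\Big]-\int\Big[v^\e\cdot(v^\e\cdot\nabla)v-\nabla v^\e:\nabla v+\rho^\e r^\e\cdot v\Big]\\
&=\int\Big[-b\otimes b:\nabla v+|\nabla v^\e|^2-|\nabla b|^2-\rho r\cdot b-\rho^\e r^\e\cdot v\Big],
\end{align*}
because $\int v\cdot(v^\e\cdot\nabla)v=0$.

\medskip
\noindent$\diamond$ (Summation): Add the time integrals of these three identities to \eqref{ent}, in which
\[
\iint|\xi-v^\e|^2f^\e-\sigma d=\int\big(\rho^\e|r^\e|^2+\Pi:\I\big).
\]
The terms $|\nabla v^\e|^2$ cancel. As $a=u^\e-u=r^\e-r+b$, the electric terms and the drag terms add up to
\begin{align*}
\rho^\e a\cdot\nabla U+\rho^\e u\cdot\nabla U^\e-\rho u\cdot E-\rho^\e u^\e\cdot\nabla U&=(\rho^\e-\rho)E\cdot u,\\
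-\rho^\e|r^\e|^2+\rho^\e a\cdot r+\rho^\e r^\e\cdot(u-v)-\rho r\cdot b&=-\rho^\e|r^\e-r|^2+(\rho^\e-\rho)r\cdot b.
\end{align*}
Apply \eqref{B2} with $\beta=u$ to the first line and \eqref{P} with $\phi=r\cdot b$ to the second. The result is
\begin{equation}\label{rel}
\mh^\e(t)+\int_0^t\Big(\frac1\e\md^\e+\|\nabla b\|_{L^2}^2+\int\rho^\e|r^\e-r|^2\Big)\le\mh^\e(0)+\int_0^t(\mr_1+\mr_2+\mr_3),
\end{equation}
where
\[
\mr_1:=\int\Big[(S-\rho^\e a\otimes a):\nabla u-b\otimes b:\nabla v\Big],\qquad\mr_2:=\int E\cdot\nabla(r\cdot b),\qquad\mr_3:=-\int\Pi:(\nabla u+\I).
\]

\noindent$\diamond$ (Estimates for the remainders): By \eqref{C1} and Young's inequality,
\[
\mr_1\le C\mh^\e,\qquad\mr_2\le C\|E\|_{L^2}\big(\|b\|_{L^2}+\|\nabla b\|_{L^2}\big)\le C\mh^\e+\frac12\|\nabla b\|_{L^2}^2.
\]
By \eqref{J}, the Cauchy--Schwarz inequality and \eqref{C1},
\[
\mr_3\le C\iint|J^\e||\xi-u|\le C\sqrt{\md^\e}\sqrt{\mk^\e+\sigma}\le\frac1{2\e}\md^\e+C\e(\mh^\e+\sigma).
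\]
We absorb the two dissipation terms into the left-hand side of \eqref{rel}. Since $\mh^\e$ is nonnegative and, for fixed $\e$, bounded on $(0,T)$, Gr\"onwall's lemma finishes the proof.
\end{proof}

\begin{remark}
If the data satisfy $\mh^\e(0)=\mathcal O(\e)$, all the errors in Theorem \ref{T:main} are $\mathcal O(\sqrt\e)$. When $\sigma=0$, the estimate reads $\mh^\e(t)\le C\mh^\e(0)$ and has no error term in $\e$.
\end{remark}

\subsection{Proof of Theorem \ref{T:main}}
Expanding \eqref{H} at $t=0$ gives
\[
\mh^\e(0)=\mathcal A^\e+\frac12\|E_0\|_{L^2}^2-\int(\rho_0^\e-\rho_0)\Big(\frac{|u_0|^2}{2}+g_0\Big)-\int\rho_0^\e a_0\cdot u_0-\int b_0\cdot v_0.
\]
By \eqref{P}, the Cauchy--Schwarz inequality and (H2), each of the three integrals is $\mathcal O(\e^{1/4})$. Together with (H1), this shows that $\eta_\e=\mathcal O(\e^{1/4})$.

From now on we assume only that $\eta_\e\to0$, take $\eta_\e\le1$, and state all bounds for a.e.\ $t$. Proposition \ref{P:main} gives $\mh^\e\le C\eta_\e$, which contains the claims on $v^\e$ and $\nabla U^\e$. By \eqref{C1} it also gives
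\begin{equation}\label{flux}
\|\rho^\e u^\e-\rho^\e u\|_{L^1}+\|\rho^\e u^\e\otimes u^\e-\rho^\e u\otimes u\|_{L^1}\le C\int\rho^\e\big(|a|+|a|^2\big)\le C\sqrt{\eta_\e}.
\end{equation}

\subsubsection{Isothermal case}
Since $u$ is bounded, \eqref{C2} implies
\[
\iint(1+|\xi|^2)|f^\e-M_{\rho,u}|\le C\sqrt{\eta_\e}.
\]
Thus $f^\e$ and its moments of order zero, one and two converge in $L^\infty(0,T;L^1)$ to $M_{\rho,u}$ and its moments $\rho$, $\rho u$ and $\rho u\otimes u+\sigma\rho\I$. The convergence of $\rho^\e u^\e\otimes u^\e$ follows from that of $\rho^\e$ and \eqref{flux}.

\subsubsection{Pressureless case}
Here $\iint|\xi-u|^2f^\e=2\mk^\e\le C\eta_\e$. Hence, for every $\varphi(x,\xi)$ with $\mathrm{Lip}(\varphi)\le1$,
\[
\Big|\iint\varphi f^\e-\int\rho^\e\varphi(x,u)\Big|+\Big\|\int_{\R^d}\xi\otimes\xi f^\e\,d\xi-\rho^\e u\otimes u\Big\|_{L^1}\le C\iint\big(|\xi-u|+|\xi-u|^2\big)f^\e\le C\sqrt{\eta_\e}.
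\]
In view of this and \eqref{flux}, it remains to replace $\rho^\e$ by $\rho$ in integrals against $\phi=\varphi(x,u(x))$, $\psi$, $\psi u_i$ and $\psi u_iu_j$, where $\psi(x)$ is a bounded Lipschitz test function. These $\phi$ are uniformly Lipschitz, so \eqref{P} bounds the error by $\|E\|_{L^2}\|\nabla\phi\|_{L^2}\le C\sqrt{\eta_\e}$. This proves the convergence in the bounded Lipschitz distance. The measures involved have uniformly bounded total variation, and Lipschitz functions are dense in $\mathcal C_0$. Dominated convergence in $t$ therefore gives convergence against $L^1(0,T;\mathcal C_0)$, which contains $L^{p'}(0,T;\mathcal C_0)$ for every $p$.

\medskip
Finally, if $\sum_n\sqrt{\eta_{\e_n}}<\infty$, the errors in the strong convergences are summable in $L^1$, so they tend to zero a.e. \qed

\appendix
\section{The constant $c_\sigma$ in {\rm(H1)}}\label{app}

This appendix is not used above. We show that if $c_\sigma$ is omitted from (H1), then $\rho^\e$ need not converge in $L^\infty(0,T;L^1)$. Let $d=2$, $\sigma=1$ and $(\rho,u,v)=(1,0,0)$. Let $G_\theta$ be the centered Gaussian density with covariance $\theta\mathbb I_2$, and for $k\in2\pi\mathbb N$ set
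\[
f_0^\e=\frac{1+\cos kx_1}{2}\,G_1(\xi)+\frac{1-\cos kx_1}{2}\,G_\theta(\xi),\qquad v_0^\e=0.
\]
Then $\rho_0^\e=1$ and $u_0^\e=0$, so the macroscopic data are exact. The free energy $\mf^\e(0)$ is independent of $k$ and continuous in $\theta$. It equals $-\log2\pi<0$ at $\theta=1$ and tends to $+\infty$ with $\theta$. Fix $\theta>1$ at which it vanishes. Then (H1) without $c_\sigma$ holds exactly.

Take the weak entropy solutions constructed in \cite[Appendix A]{CJ}, which satisfy $\|f^\e\|_{L^\infty}\le C_\e\|f_0^\e\|_{L^\infty}$. Together with \eqref{ent}, this bounds $\rho^\e$ and $\nabla U^\e$ in $L^\infty(0,T;L^2)$ independently of $k$. Consequently the velocity flux $(v^\e-\xi-\nabla U^\e)f^\e-J^\e/\e$ is bounded in $L^2(0,T;L^1)$ by a constant $C_\e$ independent of $k$. For $1\le kt\le2$, test the kinetic equation on $0\le\tau\le t$ with $\cos\big(k(x_1+(t-\tau)\xi_1)\big)$. This function solves the free transport equation and its $\xi$-gradient is at most $2$. For a.e.\ such $t$ we obtain
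\[
\int\rho^\e(t)\cos kx_1=\frac14\Big(e^{-(kt)^2/2}-e^{-\theta(kt)^2/2}\Big)+\mathcal O(C_\e k^{-1/2}).
\]
The first term is bounded below by a positive constant depending only on $\theta$. Choosing $k=k(\e)$ large enough, we see that $\|\rho^\e-1\|_{L^\infty(0,T;L^1)}$ stays away from zero.

\end{document}
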